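\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\point}{\vspace{3mm}\par\refstepcounter{subsection}{\bf \thesubsection.} }
\newcommand{\tpoint}[1]{\vspace{3mm}\par\refstepcounter{subsection}{\bf \thesubsection.} {\em #1. ---} }
\newcommand{\epoint}[1]{\vspace{3mm}\par\refstepcounter{subsection}{\bf \thesubsection.} {\em #1.} }
\newcommand{\bpoint}[1]{\vspace{3mm}\par\refstepcounter{subsection}{\bf \thesubsection.} {\bf #1.} }
\newcommand{\epf}{\qed\vspace{6pt}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\ovir}{\mathcal{O}^{\mathrm{vir}}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
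\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\br}{\operatorname{br}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cent}{\operatorname{Cent}}

\begin{document}
\pagestyle{plain}
\title{Hodge Euler characteristics and Hurwitz numbers: the ELSV formula in $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lift the ELSV formula from cohomology to $K$-theory, for every genus and every ramification profile. The Hodge integral becomes a holomorphic Euler characteristic depending on a parameter $q$, and we describe its poles at all roots of unity, to all orders, by multiplication in the symmetric group. The ELSV formula is the leading coefficient at $q=1$. The new formula also counts covers with a rotational symmetry, and it determines the Euler characteristics, together with the action of permutations of the marked points.
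\end{abstract}
\maketitle
\tableofcontents

{\parskip=8pt

\section{Introduction}

Let $\al=(\al_1,\dots,\al_m)$ be a partition of $d$, and let $r=d+m+2g-2$. The Hurwitz number $H^g_\al$ is the weighted number of connected genus $g$ covers of $\proj^1$ with profile $\al$ over $\infty$ and simple branching over $r$ given points. For $2g-2+m>0$,
\begin{equation}\label{elsv}
H^g_\al=\frac{r!}{\#\Aut(\al)}\prod_{i=1}^m\frac{\al_i^{\al_i}}{\al_i!}
\int_{\Mbar_{g,m}}\frac{1-\lambda_1+\dots\pm\lambda_g}{\prod(1-\al_i\psi_i)}.
\end{equation}
This is the formula of Ekedahl, Lando, Shapiro and Vainshtein (\cite{elsv}), which Graber and Vakil proved by virtual localization (\cite{gv} Theorem 2.2; see \cite{fp} for $\al=(1^d)$). It has since been extended to orbifold Hurwitz numbers (\cite{jpt}), completed cycles (\cite{dkps}), and double and weighted Hurwitz numbers (\cite{bdklm}, \cite{dl}, \cite{abdks}). In each of these extensions the geometric side is an intersection number.

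We replace the integral in \eqref{elsv} by the holomorphic Euler characteristic
$$\chi\left(\Mbar_{g,m},\ \frac{1-q\,\E+\dots\pm q^g\Lambda^g\E}{\prod(1-q^{1/\al_i}\LL_i)}\right),$$
where $\E$ is the Hodge bundle and the $\LL_i$ are the cotangent line bundles. The integral is recovered from the leading coefficient of the pole at $q=1$. Theorem \ref{main} extends \eqref{elsv} to every coefficient of every pole. Theorem \ref{converse} shows that these relations determine the Euler characteristics completely, starting from the unstable cases $(g,m)=(0,1),(0,2)$.

Euler characteristics of cotangent line bundles were computed in genus $0$ by Lee (\cite{l1}) and in genus $1$ by Lee and Qu (\cite{lq}; see also \cite{tang}). In higher genus, Givental expresses them through cohomological invariants (\cite{gi}). Chou, Herr and Lee, following Costello, reduce them to the genus $0$ quantum $K$-theory of a symmetric product (\cite{chl}, \cite{co}). On the Hurwitz side, Douvropoulos used the Hilbert series of the branch map to count symmetric factorizations of a Coxeter element (\cite{do}). In type $A$ this is the case $(g,m)=(0,1)$ of Corollary \ref{sieve}, and our proof of that corollary follows his idea. We know of no earlier $K$-theoretic form of \eqref{elsv}.

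The proof localizes twice. The first localization follows \cite{fp} and \cite{gv}. The second takes place on a space in which groups of branch points move infinitely far apart, a variant of the spaces of scaled curves of \cite{mw}. Its closest cohomological relative is Nesterov's wall-crossing (\cite{n}). The idea of characterizing $K$-theoretic invariants by their poles at roots of unity is due to Givental and Tonita (\cite{gt}). The shape of Theorem \ref{main} is modelled on the admissible series of Kontsevich and Soibelman (\cite{kos}) and on Okounkov's factorization lemma (\cite{ok}). Functions of a commuting pair and a modular parameter are borrowed from Tate $K$-theory (\cite{ga}).

\section{Definitions and statement}

\epoint{Hodge Euler characteristics}\label{defF}
The ground field is $\C$. Let $\nu=(\nu_1,\dots,\nu_p)$ be positive integers with sum $m\geq1$. Let $w$ be a permutation of $\{1,\dots,m\}$ with cycles $w_1,\dots,w_p$ of these lengths, and put $\LL_{w_i}=\bigotimes_{j\in w_i}\LL_j$. For $2g-2+m>0$ define
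$$F_{g,\nu}(q;y_1,\dots,y_p)=\tr\left(w\ \Big|\ \chi\Big(\Mbar_{g,m},\frac{\sum_j(-q)^j\Lambda^j\E}{\prod_i(1-y_i\LL_{w_i})}\Big)\right),$$
expanded in nonnegative powers of the $y_i$. Let $\cR$ be the span of the functions $(1-y/\eta)^{-j}$, where $\eta$ is a root of unity and $j\geq1$. By the Riemann--Roch theorem for orbifolds (\cite{ka}), the coefficients of $F_{g,\nu}$ are quasi-polynomial in the exponents of the $y_i$. Hence
\begin{equation}\label{shape}
F_{g,\nu}\in\C[q]\otimes\cR^{\otimes p}\qquad(2g-2+m>0).
\end{equation}
In the unstable cases we set
\begin{equation}\label{unstable}
F_{0,(1)}=1-y_1,\qquad F_{0,(1,1)}=\frac1{1-y_1y_2},\qquad F_{0,(2)}=\frac1{1-y_1}.
\end{equation}

\epoint{The generating series}
Put $q=\exp(2\pi\ii\tau)$ and $(y)_n=(1-y)(1-y^2)\cdots(1-y^n)$. Let $\si,h$ be commuting permutations of a set $S$ with $d$ elements, and let $m$ be the number of cycles of $\si$. An orbit $O$ of $\langle\si,h\rangle$ consists of $\nu_O$ cycles of $\si$, all of the same length $\al_O$. On $O$ we have $h^{\nu_O}=\si^{j_O}$ for a unique $j_O\in\Z/\al_O$. Each triple $(\nu_O,\al_O,j_O)$ occurs for exactly one isomorphism class of orbits. Put
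$$y_O=\exp\big(2\pi\ii(j_O+\nu_O\tau)/\al_O\big),\qquad\text{so that}\quad y_O^{\al_O}=q^{\nu_O}.$$
If $h=1$ and $\si$ has cycle type $\al$, the $y_O$ are the numbers $q^{1/\al_i}$. The counterpart of the right side of \eqref{elsv} is
\begin{equation}\label{conn}
Z^g(\si,h;\tau)=\frac{F_{g,(\nu_O)}\big(q;(y_O)\big)}{(1-q)\prod_O(y_O)_{\al_O-1}},\qquad
Z^\circ=\sum_{g\geq0}t^{d+m+2g-2}Z^g.
\end{equation}
Its disconnected version is
\begin{equation}\label{disc}
Z(\si,h;t,\tau)=\sum_\Pi\prod_B Z^\circ\big(\si|_B,h^{l_B}|_B;t^{l_B},l_B\tau\big).
\end{equation}
Here $\Pi$ runs over the partitions of $S$ into $\si$-invariant blocks that are permuted by $h$. The product has one block $B$ from each $h$-orbit of blocks, and $l_B$ is the length of that orbit. We write $Z_r$ for the coefficient of $t^r$. A series in $t$ is {\em regular} at a value of $\tau$ if all its coefficients are holomorphic there.

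\epoint{Multiplying permutations}
Let $\cV_d$ be the space of conjugation-invariant functions on commuting pairs, with the product
$$(U_1*U_2)(\si,h)=\sum_{\substack{\si_1\si_2=\si\\ \si_1,\si_2\in\Cent(h)}}U_1(\si_1,h)\,U_2(\si_2,h).$$
For fixed $h$ this is the product in the center of the group algebra of the centralizer $\Cent(h)$, so it is commutative. Its unit $\one$ is the indicator function of $\si=1$. Let $T$ be the indicator function of the pairs in which $\si$ is a transposition. Thus $T^{*r}(\si,1)$ counts factorizations of $\si$ into $r$ transpositions. From \eqref{unstable}--\eqref{disc},
\begin{equation}\label{start}
Z=\one+\frac{tT}{1-q}+O(t^2).
\end{equation}

For a fraction $a/e$ in lowest terms, with $e\geq1$, choose integers $b,c$ with $ce-ab=1$, taking $b=0$ if $a=0$. The map
\begin{equation}\label{sl2}
(\si,h)\longmapsto(\si',h')=(\si^ch^b,\si^ah^e)
\end{equation}
is a bijection on commuting pairs. Define $U^{[a/e]}$ by $U^{[a/e]}(\si',h')=U(\si,h)$.

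\tpoint{Theorem}\label{main}
{\em For every $d$ there is a unique series $\Omega(t)=tT+t^2\Omega_2+\cdots$ in $\cV_d[[t]]$, independent of $\tau$, such that for every rational number $a/e$,
$$Z^{[a/e]}=\exp_*\left(\frac{\Omega(t^e)}{e(1-q^e)}\right)*R_{a/e},$$
with $R_{a/e}$ regular at $\tau=a/e$. In particular, $\log_*Z$ has at most a simple pole at $\tau=0$.}

The most singular term at $\tau=0$ is $Z_r\sim T^{*r}/(r!\,(1-q)^r)$. We check in Section \ref{recover} that for $h=1$ this is exactly \eqref{elsv}. The series $\Omega$ does not have to be supplied in advance, because the last sentence of the theorem already determines $Z$.

\tpoint{Theorem}\label{converse}
{\em Let $F'_{g,\nu}$ be any family of functions that satisfies \eqref{shape} and \eqref{unstable} and is symmetric under simultaneous permutations of the $\nu_i$ and the $y_i$. Form $Z'$ from it by \eqref{conn} and \eqref{disc}. If $\log_*Z'$ has at most a simple pole at $\tau=0$ for every $d$, then $F'_{g,\nu}=F_{g,\nu}$ for all $g$ and $\nu$.}

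\epoint{Application: from permutations to Euler characteristics}
The proof of Theorem \ref{converse} is a recursion on $2g-2+m$. It computes every $\chi(\Mbar_{g,m},\Lambda^j\E\otimes\bigotimes\LL_i^{a_i})$, and the traces of permutations on it, by multiplying permutations and interpolating. Proposition \ref{all} extends the recursion to arbitrary Schur functors of $\E$.

For example, let $d=4$ and let $\si=h$ be a $4$-cycle, so that $y=\ii q^{1/4}$. The coefficient of $t^5$ in $\log_*Z$ is
$$\frac{F_{1,(1)}(q;y)}{(1-q)(y)_3}-\frac1{1-q^2}\cdot\frac1{(1-y^2)(1+y^3)(1-q)}.$$
Its double pole cancels only if $F_{1,(1)}\sim1/((1-\ii)(1-q))$. This agrees with the value
\begin{equation}\label{modular}
F_{1,(1)}=\frac qy+\frac{1-q/y}{(1-y^4)(1-y^6)}
\end{equation}
given by the ring of modular forms.

\epoint{Application: from Euler characteristics to symmetric covers}
For $\si$ of cycle type $\al$, put
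$$H^g_\al(q)=\frac{(q)_r}{\#\Cent(\si)}\sum_{h\in\Cent(\si)}Z^g(\si,h;\tau).$$
The following comes out of the first step in the proof of Theorem \ref{main}.

\tpoint{Corollary}\label{sieve}
{\em $H^g_\al(q)$ is a polynomial in $q$ with integer coefficients. Let $\zeta$ be a root of unity, and let $D\subset\C$ be a set of $r$ points with $\zeta D=D$. Consider connected covers $f\colon C\to\proj^1$ with profile $\al$ over $\infty$, simple branching over $D$, and no other branching. Then $H^g_\al(\zeta)$ is the number of isomorphism classes of such covers with $\zeta f\cong f$.}

For instance, \eqref{modular} gives
$$H^1_{(3)}(q)=1+2q+5q^2+5q^3+4q^4-3q^6-3q^7-2q^8,$$
whose values at roots of unity of orders $1,2,3,4$ are $9,1,0,1$.

\section{Background: Framed maps}

\point\label{facts}
Fix $S$ and put $N=d!$. A {\em target} over a smooth Deligne--Mumford stack $Y$ is a family $\cT\to Y$ of balanced twisted curves of genus $0$ with one marking $\infty$, of index $N$ at $\infty$ and at every node, together with a section of the gerbe $\infty$. Let $\cT^\circ$ be the complement of $\infty$ and the nodes.

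A {\em framed map} is a representable map $f$ from a possibly disconnected twisted curve to a fiber of $\cT$, together with a bijection between $S$ and the fiber of $f$ over the section. We require $f$ to be stable and nonconstant on each connected component, and finite \'etale of degree $d$ near $\infty$ and the nodes. Its monodromy about $\infty$ is a permutation $\si$ of $S$. We use three standard facts.

\begin{enumerate}
\item[(a)] A family of framed maps has an effective relative branch divisor $\br(f)$ on $\cT^\circ$, compatible with base change. Its support is exactly the locus over which $f$ is not \'etale. This is \cite{fp} Sections 2 and 3, where the construction is local on the target.
\item[(b)] Framed maps with monodromy $\si$ and $\deg\br(f)=r$ form a separated Deligne--Mumford stack $\cK_{r,\si}$ of finite type over $Y$ (\cite{av}). With $\pi$ the universal curve, it has the relative perfect obstruction theory
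$$R\pi_*\big([f^*\Omega^1_{\cT/Y}\to\Omega^1_\pi]\otimes\omega_\pi\big)$$
(see \cite{af} Appendix C). The complex in brackets is acyclic where $f$ is \'etale. So the obstruction theory, including its map to the cotangent complex, depends only on the family of maps over a neighborhood of $\br(f)$.
\item[(c)] The resulting virtual structure sheaf $\ovir$ is compatible with \'etale pullback, with products, and with Gysin restriction to smooth substacks of $Y$ (\cite{l2}, \cite{qu}).
\end{enumerate}

\tpoint{Lemma}\label{proper}
{\em {\rm(i)} The morphism $\br\colon\cK_{r,\si}\to\Sym^r(\cT^\circ/Y)$ is proper.

{\rm(ii)} If $D$ is a disjoint union of sections of $\cT^\circ$, then the framed \'etale covers of degree $d$ of the fibers of $\cT\setminus D$ form a finite \'etale cover of $Y$.}

{\em Proof.}
Work over a strictly henselian discrete valuation ring, which we may replace by a finite extension. Let $D\subset\cT^\circ$ be a divisor that is finite and flat over the base. We claim that a degree $d$ \'etale cover of the generic fiber of $\cT\setminus D$ extends to $\cT\setminus D$. Away from the nodes, this follows from Abhyankar's lemma and purity. At a node that is present in the generic fiber, extend on the two branches and glue. At a node that is smoothed, the coarse surface has cyclic local fundamental group, and the chart of $\cT$ corresponds to the subgroup of $N$th powers. This subgroup acts trivially on a set with $d$ elements, so the cover extends there too. The extension is unique.

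For (ii), the covers in question are the \'etale covers of the proper twisted curve obtained by taking $N$th roots along $D$. They deform uniquely, and the framing removes their automorphisms. The claim gives properness.

For (i), let $D$ extend the branch divisor of a framed map over the generic point. Take the ordinary stable limit of the underlying map of coarse curves. Over $\cT^\circ$ its branch divisor is flat over the base, hence equal to $D$. By (a), the limit is \'etale over $\cT^\circ\setminus D$, so it agrees there with the cover given by the claim. Gluing the two gives a framed map. It is unique by (b).
\epf

\epoint{The standard target}\label{action}
Let $\cP$ be the $N$th root stack of $\proj^1$ at $\infty$, with coordinate $z$, and write $\cH_{r,\si}$ for the corresponding stack $\cK_{r,\si}$. A framing now labels the $d$ {\em branches} $\beta_s$ ($s\in S$) of the map. These are the holomorphic maps from a half-plane $\operatorname{Im}u\ll0$ to the source with $f(\beta_s(u))=\exp(2\pi\ii u)$, and they satisfy $\beta_{\si s}(u)=\beta_s(u+1)$.

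For $h\in\Cent(\si)$ and $\tau\in\C$, let $(h,\tau)$ act on $\cH_{r,\si}$ by
$$f\mapsto q^{-1}f,\qquad\beta_s(u)\mapsto\beta_{hs}(u+\tau).$$
This is an algebraic action of $\langle h\rangle\times\C/N\Z\cong\langle h\rangle\times\C^*$, and $(1,1)$ acts as $(\si,0)$. Group elements act on functions by pushforward, so the coordinates on $\Sym^r\A^1=\A^r$ have characters $q,q^2,\dots,q^r$.

\epoint{Insertions}
For $j\geq0$ let $A_j=R\pi_*(\omega_\pi^{\otimes j}\otimes Lf^*\oh_0)$, where $\oh_0$ is the structure sheaf of the point $z=0$. This perfect complex depends only on the map over a neighborhood of that point. An {\em insertion} is a monomial $\Phi=\prod_i\Psi^{\nu_i}(A_{j_i})$ in the Adams operations, which we regard as the Newton polynomials in derived exterior powers. Define
$$Z^\Phi(\si,h;t,\tau)=\sum_rt^r\tr\big((h,\tau)\ \big|\ \chi(\cH_{r,\si},\ovir\otimes\Phi)\big).$$
Define $Z^{\circ,\Phi}$ in the same way, using connected sources only.

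By Lemma \ref{proper}, $\br_*(\ovir\otimes\Phi)$ is an equivariant coherent class on $\A^r$. Let $P^\Phi_r$ be the character of its derived fiber at the origin. A graded free resolution shows that the trace converges for $|q|<1$, and that
\begin{equation}\label{fiber}
Z_r^\Phi=P_r^\Phi/(q)_r.
\end{equation}

\section{Virtual localization}

\tpoint{Proposition}\label{loc}
{\em For $\Phi=1$, the series $Z^{\circ,\Phi}$ and $Z^\Phi$ are the series $Z^\circ$ and $Z$ of \eqref{conn} and \eqref{disc}. In general,
\begin{equation}\label{discphi}
Z^\Phi=\sum_\Pi\ \sum_{\Phi=\prod\Phi_B}\ \prod_BZ^{\circ,\Phi_B'}\big(\si|_B,h^{l_B}|_B;t^{l_B},l_B\tau\big).
\end{equation}
The inner sum distributes the factors of $\Phi$ among the orbits of blocks, and $\Phi'_B$ is obtained from $\Phi_B$ by replacing each $\Psi^n$ by $l_B\Psi^{n/l_B}$, or by $0$ if $l_B\nmid n$.}

{\em Proof.}
The virtual localization formula in $K$-theory says that $\ovir$ is the pushforward of the virtual structure sheaf of the fixed locus, divided by $\Lambda_{-1}$ of the virtual conormal bundle (\cite{qu} for schemes, \cite{kis} for Deligne--Mumford stacks). It requires a global resolution of that bundle, which exists on the fixed loci below. We apply it to $[\cH_{r,\si}/\langle h\rangle]$ to keep track of $h$.

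Suppose the source is connected of genus $g$, with $2g-2+m>0$. A fixed map consists of a stable curve contracted to $0$, with one tail $z=x_i^{\al_i}$ for each cycle of $\si$. The framing removes the automorphisms of the tails, so the fixed locus is $\Mbar_{g,m}$. In terms of coarse curves, the virtual tangent space is $\chi(f^*T_{\proj^1}(-\infty))$, plus the deformations and minus the automorphisms of the source marked at its poles. The first term is
$$(1-\E^\vee)\otimes\partial_z+\sum_i\sum_{j=1}^{\al_i}x_i^j\partial_z.$$
The summands with $j=\al_i$ cancel the automorphisms $x_i\partial_{x_i}$ of the tails. The deformations of the source give $T\Mbar_{g,m}$ and the smoothings $\LL_i^\vee\otimes\partial_{x_i}$ of the $m$ nodes. Thus the fixed locus is unobstructed, and the virtual conormal bundle is
$$z\otimes(1-\E)+\sum_i\big(x_i\otimes\LL_i+x_i+x_i^2+\dots+x_i^{\al_i-1}\big),$$
where each function stands for the line it spans.

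The element $(h,\tau)$ multiplies $z$ by $q$. It permutes the $\nu_O$ tails of an orbit $O$ cyclically, and its $\nu_O$th power multiplies their coordinates by $y_O$. In the symmetric algebra of the conormal bundle, only the summands that it preserves contribute to its trace. This gives \eqref{conn}.

In the two unstable cases the fixed locus is a point, and the terms involving $\E$ and $\LL_i$ are absent. For $(g,m)=(0,1)$, the translation of the source contributes $-x_1$ to the conormal bundle. For $(g,m)=(0,2)$, the node contributes $x_1x_2$. This gives \eqref{unstable}.

The stack $\cH_{r,\si}$ is a disjoint union of products of connected stacks, indexed by partitions of $S$ into $\si$-invariant blocks. Only the products preserved by $h$ contribute. If an operator permutes $l$ tensor factors of a complex cyclically, its supertrace is that of its $l$th power on one factor. With the K\"unneth formula, this gives \eqref{disc}.

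The same argument applies after tensoring with a product of classes
$$\Lambda_{-s}(A_j)=\exp\Big(-\sum_ns^n\Psi^n(A_j)/n\Big),$$
because $A_j$ is additive over the components of the source. On an orbit of $l$ blocks it replaces each variable $s$ by $s^l$. Power sums in sufficiently many variables $s$ are algebraically independent, and comparing their coefficients gives \eqref{discphi}.
\epf

We will need the restriction of $A_j$ to the connected fixed loci. Separating the contracted curve from the tails, we find
\begin{equation}\label{Aj}
A_j=\begin{cases}
(1-z)\otimes R\pi_*\omega_{\log}^{\otimes j}+\sum_i(x_i+\dots+x_i^{\al_i})&\text{if }2g-2+m>0,\\
x_1^j(1+x_1+\dots+x_1^{\al_1-1})&\text{if }(g,m)=(0,1).
\end{cases}
\end{equation}

\epoint{Proof of Corollary \ref{sieve}}
As in \eqref{fiber}, $(q)_rZ^g$ is the character of the derived fiber of $\br_*\ovir$ at the origin, for connected sources. So $H^g_\al(q)$ is the character of its $\Cent(\si)$-invariant part. The element $(1,1)$ acts trivially on that part, so $H^g_\al(q)\in\Z[q^{\pm1}]$. By \eqref{conn}, no negative powers occur.

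Write $\zeta=\exp(2\pi\ii a/e)$. The element $(h,a/e)$ has finite order and fixes a linear subspace of $\A^r$ containing $0$ and $D$. Its trace on the derived fiber is constant along this subspace. Near $D$ the moduli problem is unobstructed and $\br$ is finite \'etale. Hence the trace is the number of framed covers over $D$ fixed by $(h,a/e)$. The average over $h$ is the number of $\Cent(\si)$-orbits fixed by $(1,a/e)$, and these orbits are the isomorphism classes of unframed covers.
\epf

\bpoint{Pulling the branch points apart}\label{family}
Fix $a/e$, a commuting pair $(\si,h)$, and integers $k,\rho\geq0$, and put $r=\rho+ek$. Let $V=\A^k$, with coordinates $z_1,\dots,z_k$, and let $I=\{0\}\sqcup(\{1,\dots,k\}\times\mu_e)$. On the target $V\times\cP$ we have the sections and the divisor
$$z_0=0,\qquad z_{(i,\xi)}=\xi z_i,\qquad D=\rho[z_0]+\sum_{\iota\in I\setminus\{0\}}[z_\iota].$$
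Two commuting actions preserve $D$. The element $\gamma=(h,a/e)$, which has finite order, acts on the fibers as in Section \ref{action} and trivially on $V$. A torus with parameter $\ep$ acts on the fibers as $(1,\ep)$ and scales $V$ by the same factor. Put $\tau=a/e+\ep$ and $\hbar=-2\pi\ii\ep$, and identify $\hbar$ with the equivariant parameter.

We now compactify $V$. The functions $z-z_\iota$ define a map from $V$ to $\Mbar_{0,1}((\proj^1)^I,(1,\dots,1))$, with the marking at $\infty$. These stable maps have no automorphisms, so this moduli space is a projective scheme. Embed $V$ in its product with $(\proj^1)^{I\times I}$, using also the differences $z_\iota-z_\kappa$. Let $Y_0$ be a torus-equivariant resolution of the closure, unchanged over $V$, such that $Y_0\setminus V$ is a divisor with simple normal crossings. Then $V$ is exactly the locus where all the differences are finite. The rotation underlying $\gamma$ acts on $(\proj^1)^I$ by permuting and rescaling the factors. It fixes the image of $V$ in the moduli space pointwise, so it acts fiberwise on the universal curve over $Y_0$.

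Let $Y$ be obtained from $Y_0$ by taking $N$th roots along the boundary components. It is a smooth proper Deligne--Mumford stack of dimension $k$. The smoothing parameters of the nodes vanish only on the boundary, so their divisors are divisible by $N$ on $Y$. Hence the universal curve has a canonical twisted structure $\cT\to Y$ of index $N$ (\cite{ol}). The tangent line at $\infty$ is trivialized over $V$, so it has a canonical $N$th root on $Y$, and this extends the section of the gerbe. Thus $\cT$ is a target, and both actions lift to it. The sections $z_\iota$ extend to $\cT^\circ$ as the zeros of $z-z_\iota$, so $D$ extends as well.

At a point of $Y$, write $\iota\sim\kappa$ if $z_\iota-z_\kappa$ is finite. This partitions $I$ into blocks. The function $z-z_\iota$ has degree $1$ on a unique component of the coarse fiber, which we call a {\em leaf}. Approaching the point along an arc in $V$, we see that on this leaf $z-z_\kappa$ is a translate of $z-z_\iota$ if $\kappa\sim\iota$, and is identically $\infty$ otherwise. So leaves correspond to blocks. The marking and the other leaves all lie in the direction of the point $z-z_\iota=\infty$, and by stability nothing is attached to the leaf elsewhere.

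The partition is $\mu_e$-invariant, and $\iota\sim\xi\iota$ with $\xi\neq1$ forces $\iota\sim0$. So it consists of a {\em central} block containing $0$, of size $1+ek_0$, and $l$ free orbits of blocks, of sizes $k_1,\dots,k_l$. Here $k_0+\dots+k_l=k$. Partitions of this kind correspond to the flats $X$ of the arrangement $\{z_\iota=z_\kappa\}$ in $V$, with $\dim X=l$.

On a component $Q$ of the torus fixed locus of $Y$, every difference is identically $0$ or $\infty$. We call the corresponding flat the {\em type} of $Q$. The only component of type $\{0\}$ is the origin of $V$.

\tpoint{Lemma}\label{weights}
{\em For a flat $X$ of dimension $l$,
$$w_X:=\sum_{Q\text{ of type }X}\int_Q\frac1{c_{\mathrm{top}}(N_{Q/Y})}=\hbar^{-k}\,e^l\,l!\binom{-1/e}{l}.$$}

{\em Proof.}
The origin contributes $\hbar^{-k}$. Let $X'$ be a flat of codimension $n<k$, and choose $n$ differences that cut it out. Pull back the equivariant class of $0\in\proj^1$ by each of them, and multiply. The product has degree less than $\dim Y$, so its integral is zero. It restricts to $\hbar^n$ on the components of type $X\subset X'$, and to $0$ on the others. Localization on $Y$ (\cite{gp}) gives $\sum_{X\subset X'}w_X=0$.

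Hence $\hbar^kw_X$ is the M\"obius number of the lattice of flats contained in $X$. This is the lattice of the same arrangement in dimension $l$, whose characteristic polynomial is $\prod_{j=0}^{l-1}(s-1-je)$ (\cite{ot}). Setting $s=0$ gives the result.
\epf

Define $A_j$ on $\cK_{r,\si}$ using the section $z_0$. Regard $D$ as a section of $\Sym^r(\cT^\circ/Y)$, and put
$$\cF=D^*\br_*(\ovir\otimes\Phi).$$
This is an equivariant $K$-class on $Y$. As $\gamma$ acts trivially on $Y$, it splits into eigenclasses $\cF_\lambda$. Let $\ch_\gamma\cF=\sum\lambda\ch\cF_\lambda$, in torus-equivariant cohomology. Write $P_r$ for $P^\Phi_r$ when $\Phi=1$.

\tpoint{Lemma}\label{restrict}
{\em Let $Q$ be a fixed component with invariants $k_0,\dots,k_l$, and let $r_0=\rho+ek_0$. With $(\si',h')$ as in \eqref{sl2},
$$\ch_\gamma\cF|_Q=\Big(P^{\Phi}_{r_0}(\tau)^{[a/e]}*P_{k_1}(e\ep)*\dots*P_{k_l}(e\ep)\Big)(\si',h').$$}

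{\em Proof.}
For $l=0$ this is the definition of $P_r^\Phi$. Otherwise, choose a representative $\iota$ of each block $B$, compatibly with $\mu_e$, with $0$ representing the central block. The corresponding sections $z_\iota$ are disjoint near $Q$. Call a framed \'etale cover of their complement, with monodromy $\si$ at $\infty$, an {\em outer cover}. Over $Q$, the coordinate $z-z_\iota$ identifies the leaf of $B$ with $Q\times\cP$. On this leaf $D$ is $r_B$ times the origin, where $r_B$ is $r_0$ or the appropriate $k_i$.

By Section \ref{facts}(c), $\cF|_Q$ can be computed from the framed maps to $\cT|_Q$. Only the open substack $\mathcal U$ of maps with $r_B$ branch points on the leaf of each $B$ matters. Such a map determines an outer cover $E$: keep the map outside the leaves, and continue it over each leaf with branching only at the origin. The map is recovered from $E$ and its restrictions to the leaves, framed by the branches of $E$.

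By Lemma \ref{proper}(ii), there is a connected finite \'etale cover $Q'\to Q$ over which the outer covers and their branches on the leaves are constant. Then
$$\mathcal U\times_QQ'=Q'\times\coprod_E\prod_B\cH_{r_B,\si_B(E)},$$
where $\si_B(E)$ is the local monodromy. By Section \ref{facts}(b), this identification respects the obstruction theories. It also respects the branch morphisms, and $\Phi$ comes from the central factor.

The torus and $\gamma$ multiply the leaf coordinates by constants, and the remaining data are discrete. So they act through the second factor alone, after passing to a finite cover of the torus if necessary. As the rational cohomology of $Q$ injects into that of $Q'$, the class $\ch_\gamma\cF|_Q$ equals the trace of $\gamma\cdot\ep$ on the derived fiber at one point.

Only the outer covers $E$ fixed by $\gamma$ contribute to this trace. By Lemma \ref{proper}(ii), we may determine them, and the action of $\gamma$ on their branches at the punctures, on a nearby smooth fiber. There $E$ is a cover of the complement of $l$ free $\mu_e$-orbits in $\C^*$. Pull $E$ back by $z=\exp(2\pi\ii u)$. Translation of $u$ by $-1$ has a lift that acts on the labels by $\si$. The cover $E$ is fixed by $\gamma$ exactly when translation by $a/e$ has a lift that acts on the labels by $h$.

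These two lifts generate an action of $\Z^2$. In the basis \eqref{sl2}, its generators translate by $-c+ab/e=-1/e$ and by $0$, and they act on the labels by $\si'$ and $h'$. So a fixed $E$ is the same as a framed cover of the punctured $z^e$-line, with monodromy $\si'$ at $\infty$, that admits $h'$ as an automorphism. These correspond to factorizations
$$\si'=\si_0'\si_1\cdots\si_l\quad\text{in }\Cent(h'),$$
once the labels have been transported to the punctures along fixed paths.

On the labels near $z=0$, the same two generators act by $(\si'_0,h')$. The original generators therefore act by the pair $(\si_0,h_0)$ that corresponds to it under \eqref{sl2}. Thus $\gamma\cdot\ep$ acts on the central factor $\cH_{r_0,\si_0}$ as $(h_0,\tau)$, with trace $P^\Phi_{r_0}(\tau)^{[a/e]}(\si_0',h')$.

The $e$ factors of the $i$th free orbit are permuted cyclically. Since $\gamma^e=(h^e,a)$ acts as $(h',0)$, the $e$th power of $\gamma\cdot\ep$ acts on one of them as $(h',e\ep)$. They contribute $P_{k_i}(\si_i,h';e\ep)$. Summing over the factorizations proves the lemma.
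\epf

\tpoint{Proposition}\label{key}
{\em {\rm(i)} For every insertion $\Phi$, the series $Z^\Phi(t,a/e+\ep)^{[a/e]}*Z(t^e,e\ep)^{*(-1/e)}$ is regular at $\ep=0$.

{\rm(ii)} The series $\tau\,\partial_t\log_*Z$ is regular at $\tau=0$.}

{\em Proof.}
Consider the rank $r$ bundle on $Y$ with fiber $H^0(\omega_{\cT/Y}|_D)$. For each of its Chern roots $\theta$, with $\gamma$-eigenvalue $\lambda$, take the factor $-\theta/(1-\exp\theta)$ if $\lambda=1$, and $1/(1-\lambda\exp\theta)$ otherwise. Let $\operatorname{td}_\gamma$ be the product of these factors. It is a power series in the Chern roots, so
$$J=\int_Y\ch_\gamma\cF\cdot\operatorname{td}_\gamma\ \in\ \C[[\hbar]].$$

We compute $J$ by localization. On $Q$, the central leaf contributes the characters $q,\dots,q^{r_0}$ to the bundle. The $i$th orbit of leaves contributes $\xi\exp(-j\hbar)$, for $\xi\in\mu_e$ and $1\leq j\leq k_i$. Since $q^e=\exp(-e\hbar)$,
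$$\operatorname{td}_\gamma|_Q=\frac{\lfloor r_0/e\rfloor!\,(e\hbar)^{\lfloor r_0/e\rfloor}}{(q)_{r_0}}\prod_{i=1}^l\frac{k_i!\,\hbar^{k_i}}{(q^e)_{k_i}}.$$
By \eqref{fiber}, these denominators turn each $P$ in Lemma \ref{restrict} into the corresponding $Z$. The number of flats with an ordering of the free orbits and with invariants $k_0,\dots,k_l$ is
$$\frac{k!}{k_0!\cdots k_l!}\,e^{k-k_0-l},$$
and each flat has $l!$ orderings.

First take $0\leq\rho<e$, so that $\lfloor r_0/e\rfloor=k_0$. Lemmas \ref{weights} and \ref{restrict} give
$$J=e^kk!\sum_l\binom{-1/e}l\sum_{\substack{k_0+\dots+k_l=k\\k_1,\dots,k_l\geq1}}
\Big(Z^\Phi_{\rho+ek_0}(\tau)^{[a/e]}*Z_{k_1}(e\ep)*\dots*Z_{k_l}(e\ep)\Big)(\si',h').$$
This is $e^kk!$ times the coefficient of $t^r$ in the series of (i).

Next take $a/e=0/1$, $\rho=1$ and $\Phi=1$. Now $\lfloor r_0/e\rfloor=k_0+1$, so each term acquires an extra factor $(k_0+1)\hbar$. Then $J$ is $k!\,\hbar$ times the coefficient of $t^k$ in $\partial_tZ*Z^{*(-1)}$. This proves (ii).
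\epf

\bpoint{Proof of Theorem \ref{main}}
By Proposition \ref{key}(ii), there is a unique $\Omega$ such that $\log_*Z-\Omega(t)/(1-q)$ is regular at $\tau=0$. By \eqref{start}, it begins with $tT$. Consequently $Z(t^e,e\ep)^{*(1/e)}$ is the product of $\exp_*\big(\Omega(t^e)/(e(1-q^e))\big)$ and a series regular at $\ep=0$. Multiply it by the series of Proposition \ref{key}(i), with $\Phi=1$.
\epf

\epoint{Recovering the ELSV formula}\label{recover}
Take $h=1$ and $q=\exp(-\hbar)$, and let $\si$ have cycle type $\al$. By Theorem \ref{main}, $r!\,\hbar^rZ_r$ tends to the number of factorizations of $\si$ into $r$ transpositions. Inverting \eqref{disc}, we see that $r!\,\hbar^rZ^g$ tends to the number of transitive factorizations, which is $H^g_\al\cdot\#\Aut(\al)\prod\al_i$.

The denominator in \eqref{conn} is asymptotic to $\hbar^{1+d-m}\prod(\al_i!/\al_i^{\al_i})$. In the Riemann--Roch formula for the numerator, the untwisted sector contributes
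$$\hbar^{-(2g-3+2m)}\left(\prod\al_i\int_{\Mbar_{g,m}}\frac{c(\E^\vee)}{\prod(1-\al_i\psi_i)}+O(\hbar)\right).$$
This gives \eqref{elsv}, provided the other sectors have poles of lower order.

Consider a sector of curves with a nontrivial automorphism. Let $C_1,\dots,C_n$ be the connected components of the subcurve on which the automorphism is the identity. Say $C_j$ has genus $g_j$, with $m_j$ markings and $s_j$ attaching nodes. Only the markings on the $C_j$ give poles at $\hbar=0$, so we may assume $n\geq1$. The invariant part of $\E$ contains the Hodge bundles of the $C_j$. So the integrand is a regular class times classes pulled back from the spaces $\Mbar_{g_j,m_j+s_j}$, and the order of its pole is at most
$$\sum_j\big(\dim\Mbar_{g_j,m_j+s_j}+m_j-g_j\big)=\sum_j(2g_j-2+m_j+s_j)+\sum_jm_j-n.$$
The first sum on the right is the degree of $\omega_{\log}$ on a proper subcurve, so it is less than $2g-2+m$. The order is therefore less than $2g-3+2m$.

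\section{Inverting the formula}

The plan is to linearize the simple pole condition in the unknown $F_{g,\nu}$. Insertions supply enough solutions of the linear equation to show that none of its solutions has poles in the $y_i$. Since $F_{g,\nu}$ is determined by its poles, no freedom remains.

\point
In this section a {\em series} is a function on isomorphism classes of triples $(S,\si,h)$, of all sizes, with values in $\C((\tau))[[t]]$. ``Regular'' refers to $\tau=0$. Besides $*$ there is a second product,
$$(U_1U_2)(S)=\sum_{S=S_1\sqcup S_2}U_1(S_1)\,U_2(S_2),$$
where $S_1$ and $S_2$ are invariant under $\si$ and $h$. Quotients of series, and $\exp$ and $\log$ without a star, refer to this product. We set $Z(\emptyset)=\one(\emptyset)=1$.

The coefficient of $t^r$ on the set $S$ has {\em excess} $r-|S|$. Write $[U]_n$ for the part of $U$ of excess $n$.

For any family $F'$ as in Theorem \ref{converse}, the series $\log Z'$ consists of the terms of \eqref{disc} in which $h$ permutes the blocks transitively. A term with $l$ blocks, each of genus $g$ with $m$ cycles, has excess $l(2g-2+m)\geq-l$. Moreover $l$ divides the length of every cycle of $h$. The terms of negative excess have $(g,m)=(0,1)$, so they do not depend on $F'$.

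Fix $n\geq1$. For a series $M$ that vanishes on $\emptyset$ and has only terms of excess at least $n$, put
$$\cL(M)=\left[\frac{(MZ)*Z^{*(-1)}}{\one}\right]_n.$$

\tpoint{Lemma}\label{linear}
{\em {\rm(i)} $\cL(M)$ depends only on $[M]_n$, and does not change if $Z$ is replaced by $Z'$.

{\rm(ii)} $\big[\big(\log_*(Z'\exp M)-\log_*Z'\big)/\one\big]_n=\cL(M)$.

{\rm(iii)} If $M$ vanishes on all sets smaller than $S$, then $\cL(M)(S)=[M]_n(S)$.}

Here $Z'$ need not satisfy the simple pole condition. By (iii), $\cL$ is an invertible $\C((\tau))$-linear operator on series of excess $n$.

{\em Proof.}
Let $L_1,\dots,L_s$ be series vanishing on $\emptyset$. By the exponential formula,
$$\log(\exp L_1*\dots*\exp L_s)(S,\si,h)=\sum_{\si_1\cdots\si_s=\si}\ \sum_{\Pi_1,\dots,\Pi_s}\ \prod_{j}\prod_{B\in\Pi_j}L_j(B,\si_j|_B,h|_B).$$
Here $\Pi_j$ is a partition of $S$ into blocks invariant under $\si_j$ and $h$, and the join of the $\Pi_j$ must have a single block.

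Take each $L_j$ to be $\log Z'$ or $\log Z'+M$, and expand. Consider a term in which some block $B_1$ carries $M$. Order all the blocks, starting with $B_1$, so that each later block $B$ meets the union of the earlier ones, say in $o_B\geq1$ elements. Since $|S|=\sum|B|-\sum o_B$, the excess of the term is
$$\operatorname{excess}(B_1)+\sum_{B\neq B_1}\big(\operatorname{excess}(B)+o_B\big).$$
Each overlap contains a cycle of $h$, so each summand in parentheses is nonnegative. It is positive unless $B$ carries a term of negative excess. Hence the term has excess at least $n$. Equality requires that $B_1$ carry $[M]_n$ and that every other block carry a term of negative excess.

The terms with exactly one $M$, placed in the first factor, sum to
$$K_s=\frac{(MZ')*Z'^{*(s-1)}}{Z'^{*s}}.$$
We have shown that, for every integer $s\geq1$, the part $[K_s]_n$ depends only on $[M]_n$ and not on $F'$, and that
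$$\big[\log\big((Z'\exp M)^{*s}\big)-\log(Z'^{*s})\big]_n=s\,[K_s]_n.$$
Both $Z'$ and $Z'\exp M$ are of the form $\one+O(t)$, so all coefficients here are polynomials in $s$. Setting $s=0$ gives (i), and differentiating at $s=0$ gives (ii).

In (iii), the quotient defining $\cL(M)$ equals $M*Z^{*(-1)}$ on $S$. Only the constant term $\one$ of $Z^{*(-1)}$ contributes in excess $n$.
\epf

Let $G=(G_\nu)$ be a family of functions of $y_1,\dots,y_p$, symmetric under simultaneous permutations of the $\nu_i$ and $y_i$. It defines a series of excess $n$, zero on $\emptyset$, by
$$\langle G\rangle(S,\si,h)=t^{n+|S|}\,\frac{G_{(\nu_O)}\big((y_O)\big)}{\prod_O(y_O)_{\al_O-1}}.$$
Call $G$ {\em polynomial} if each $G_\nu$ lies in $\C[[\tau]][y_1,\dots,y_p]$ and almost all of them vanish.

\tpoint{Lemma}\label{lattice}
{\em If $\phi$ is polynomial, then $\cL\langle\phi\rangle$ is regular. Conversely, let $U$ have excess $n$, with $\cL(U)$ regular. Then for every $d$ there is a polynomial $\phi$ such that $U=\langle\phi\rangle$ on all sets of size at most $d$.}

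{\em Proof.}
Let $\Phi=\prod_{i=1}^p\Psi^{\nu_i}(A_{j_i})$ and $m=\sum\nu_i$. By \eqref{discphi}, $Z^\Phi=WZ$, where $W$ is the sum of the terms in which every orbit of blocks carries a factor of $\Phi$. An orbit of $l$ blocks has excess at least $-l$, and it can carry $\Psi^{\nu_i}(A_{j_i})$ only if $l$ divides $\nu_i$. So all terms of $W$ have excess at least $-m$.

Equality holds only if each factor has its own orbit, consisting of $\nu_i$ blocks of genus $0$ with one cycle each. By \eqref{Aj} and \eqref{unstable}, that orbit contributes
$$\nu_i\,\frac{y^{j_i}(1-y^{\al})}{1-y}\cdot\frac{1-y}{(1-q^{\nu_i})(y)_{\al-1}}=\frac{\nu_i\,y^{j_i}}{(y)_{\al-1}},$$
where $y=y_O$ and $\al=\al_O$. Thus $[t^{n+m}W]_n=\langle\phi\rangle$, where $\phi$ is a nonzero multiple of the symmetrization of $\prod y_i^{j_i}$, placed at the index $\nu$.

By Lemma \ref{linear}(i), $\cL\langle\phi\rangle=\big[t^{n+m}(Z^\Phi*Z^{*(-1)})/\one\big]_n$. This is regular by Proposition \ref{key}(i), with $a/e=0/1$. These $\phi$ span the polynomial families over $\C[[\tau]]$, which proves the first statement.

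For the converse, attach to an orbit $O$ the polynomial
$$N_O(y)=\prod_{\beta=1}^{\al_O-1}(q^{\nu_O}-y^\beta)\prod_{O'}(y-y_{O'}),$$
where $O'$ runs over the other isomorphism classes of orbits with the same $\nu$ and $\al$ as $O$. It vanishes at $y_{O'}$ for every $O'\not\cong O$ with $\nu_{O'}=\nu_O$ and $\al_{O'}\leq\al_O$. Also, $N_O(y_O)$ is $(y_O)_{\al_O-1}$ times a unit of $\C[[\tau]]$.

Given a triple $S$, let $\phi_S$ be the symmetrization of the product of the $N_O$ over its orbits, with one variable for each orbit. Then $\langle\phi_S\rangle$ is $t^{n+|S|}$ times a unit on $S$, and it vanishes on every other triple of size at most $|S|$.

Now use induction on $d$. If $U-\langle\phi\rangle$ vanishes in sizes less than $d$, then in size $d$ it equals $\cL(U-\langle\phi\rangle)$, by Lemma \ref{linear}(iii). So it is regular in size $d$, and we can cancel it there by adding a $\C[[\tau]]$-combination of the $\phi_S$ to $\phi$.
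\epf

\tpoint{Lemma}\label{extract}
{\em Let $G_\nu\in\C[q]\otimes\cR^{\otimes p}$ for all $\nu$. Then $G$ can be recovered from any series $U$ of excess $n$ for which $\cL(U-\langle G\rangle)$ is regular.}

{\em Proof.}
Fix $\nu$ and roots of unity $\eta_1,\dots,\eta_p$. Substitute $y_i=\eta_i\exp(2\pi\ii\nu_iv_i)$, and expand
$$G_\nu=\sum g_{b_0,b_1,\dots,b_p}\,\tau^{b_0}v_1^{-b_1}\cdots v_p^{-b_p}.$$
Here $b_0\geq0$, and $b_1,\dots,b_p$ are bounded above. An element of $\cR$ is determined by its principal parts, and a polynomial in $q$ by its expansion in $\tau$. So $G_\nu$ is determined by the coefficients with $b_1,\dots,b_p\geq1$, as the $\eta_i$ vary.

Let each $\al_i$ be a multiple of the order of $\eta_i$. There is a triple $S_\al$ with $p$ orbits, having invariants $\nu_i$ and $\al_i$, for which $y_{O_i}$ is given by $v_i=\tau/\al_i$. Consider the function of $\al$
$$f_\mu(\al)=\text{the coefficient of }\tau^\mu t^{n+|S_\al|}\text{ in }U(S_\al)\prod_i(y_{O_i})_{\al_i-1}.$$
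The contribution of $\langle G\rangle$ to $f_\mu$ is the Laurent polynomial
$$\sum_{b_0-b_1-\dots-b_p=\mu}g_{b_0,b_1,\dots,b_p}\,\al_1^{b_1}\cdots\al_p^{b_p}.$$
By Lemma \ref{lattice}, the contribution of $U-\langle G\rangle$ agrees, on any finite set of $\al$, with a polynomial of degree at most $\mu$ in the $1/\al_i$. These polynomials form a finite-dimensional space, so the contribution is itself such a polynomial. Hence $f_\mu$ is a Laurent polynomial, and for $b_1,\dots,b_p\geq1$ its coefficient of $\prod\al_i^{b_i}$ is $g_{\mu+b_1+\dots+b_p,b_1,\dots,b_p}$.
\epf

\bpoint{Proof of Theorem \ref{converse}}
Let $Z^{<n}$ be the series obtained from $F'$ by replacing $F'_{g,\nu}$ by $0$ whenever $2g-2+m\geq n$. Let $G_\nu=F'_{g,\nu}$, where $2g-2+m=n$, and let $G_\nu=0$ if there is no such $g$. Then $Z'=Z^{<n}\exp M$, where $M$ has excess at least $n$ and $[M]_n=\langle G\rangle/(1-q)$. By Lemma \ref{linear}(ii),
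$$(1-q)\left[\frac{\log_*Z'}{\one}\right]_n=\cL(\langle G\rangle-U),\qquad\text{where}\quad
U=-(1-q)\,\cL^{-1}\left[\frac{\log_*Z^{<n}}{\one}\right]_n.$$
The left side is regular by hypothesis, and $U$ involves only the $F'_{g,\nu}$ with $2g-2+m<n$. So Lemma \ref{extract} computes $G$ from these earlier functions. By Theorem \ref{main}, the same recursion computes $F$, from the same initial values \eqref{unstable}. Hence $F'=F$.
\epf

Each step is a finite computation. Indeed, $F_{g,\nu}$ has degree at most $g$ in $q$, and Riemann--Roch bounds the orders of its poles and of the roots of unity at which they occur.

\point
Finally, we allow arbitrary tautological factors. For an insertion $\Phi=\prod\Psi^{n_i}(A_{j_i})$, let $F^\Phi_{g,\nu}$ be defined as in Section \ref{defF}, with the extra factor $\prod\Psi^{n_i}(R\pi_*\omega_{\log}^{\otimes j_i})$ in the numerator. It satisfies \eqref{shape}. Since $R\pi_*\oh=1-\E^\vee$ and $R\pi_*\omega_{\log}=\E+\C^m-1$, the values at $q=0$ give the Euler characteristics of all Schur functors of $\E$ and $\E^\vee$ tensored with powers of the $\LL_i$.

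\tpoint{Proposition}\label{all}
{\em The regularity of the series $Z^\Phi*Z^{*(-1)}$ at $\tau=0$ determines all the $F^\Phi_{g,\nu}$ recursively, from $F$ and the unstable terms.}

{\em Proof.}
Use induction on the number of factors of $\Phi$, and then on $n=2g-2+m$. By \eqref{Aj}, a stable term of $Z^{\circ,\Phi}$ is given by \eqref{conn}, with $F_{g,\nu}$ replaced by
$$G_\nu=\prod_i(1-q^{n_i})\,F^\Phi_{g,\nu},$$
plus terms involving fewer factors. So by \eqref{discphi}, $Z^\Phi/Z$ is the sum of a known series, the series $\langle G\rangle/(1-q)$, and terms of excess greater than $n$. By Proposition \ref{key}(i) and Lemma \ref{linear}(i), $\cL\langle G\rangle$ is known up to a regular series. Now apply Lemma \ref{extract}.
\epf

\section{The series $\Omega$}

The recursion above computes $\Omega$ to any order, but we do not have a closed formula for it. Each coefficient of $\log_*Z$ gives information in all genera at once. By Theorem \ref{main}, the first $j$ Laurent coefficients of every $Z_r$ at $\tau=0$ depend only on $Z_1,\dots,Z_j$.

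For example, take $h=1$, and let $C_3$ and $C_{2,2}$ be the indicator functions of the $3$-cycles and of the products of two disjoint transpositions. By \eqref{unstable} and \eqref{modular},
$$Z_2=\left(\frac{\binom d2}{(1-q)(1-q^2)}+\frac d{1-q}\right)\one+\frac{C_3}{(1-q)(1-q^{2/3})}+\frac{C_{2,2}}{(1-q)^2}.$$
Since $T^{*2}=\binom d2\one+3C_3+2C_{2,2}$, we get $\Omega_2=\big(d+\frac14\binom d2\big)\one-\frac14C_3$. Therefore, for all $r\geq2$,
$$Z_r=\frac{T^{*r}}{r!\,(1-q)^r}+\frac{T^{*(r-2)}*\Omega_2}{(r-2)!\,(1-q)^{r-1}}+O\big((1-q)^{2-r}\big).$$
The first term is the ELSV formula. The second expresses the first Riemann--Roch correction to it through Hurwitz numbers with at most one triple ramification point away from $\infty$.

}

\end{document}
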